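\documentclass[12pt]{article}
\usepackage[margin=2.25cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{\bf Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}

\title{The second-order term for judicious $k$-partitions\\ of $r$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Bollob\'as and Scott conjectured that every $r$-uniform hypergraph with $m$ edges has a $k$-partition in which each class meets at least $(1-(1-1/k)^r)m-o(m)$ edges. For hypergraphs of small maximum degree, we determine the optimal second-order term for all $r$ and $k$. It changes sign at $r=2k-1$. We deduce that the conjectured bound holds, with no error term, whenever $r\ge(2+\varepsilon)k$ and the maximum degree is at most $\delta(\varepsilon)m$. The constant $2$ is best possible.
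\end{abstract}

\section{Introduction}

A random partition gives the leading term in many partitioning problems, and the next term is then decided by complete graphs. The model result is the theorem of Edwards \cite{Edwards} that every graph with $m$ edges has a cut of size at least $m/2+(\sqrt{8m+1}-1)/8$.

In a judicious partitioning problem, all classes have to be good at the same time. Here even the leading term is not automatic, since a random partition controls only the average over the classes. For graphs, Bollob\'as and Scott \cite{BS1999} found a bipartition in which each class spans at most $m/4+(\sqrt{8m+1}-1)/16$ edges. The second-order term is now a loss, and it is forced by complete graphs of odd order.

We study the corresponding question for hypergraphs, asking that every class meet many edges. Let $d_H(X)$ be the number of edges of $H$ that meet $X$, or their total weight if $H$ is weighted. For $r,k\ge2$, put
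\[
 \beta=\Bigl(1-\frac1k\Bigr)^r .
\]
A class of a random $k$-partition misses $\beta m$ edges on average. We consider the following conjecture in the range $r\ge k$.

\begin{conjecture}[Bollob\'as and Scott \cite{BS2000}; see \cite{ST}]\label{conj}
For fixed $r$ and $k$, every simple $r$-uniform hypergraph with $m$ edges has a partition $V(H)=V_1\cup\cdots\cup V_k$ such that, for $1\le i\le k$,
\[
 d_H(V_i)\ge(1-\beta)m-o(m).
\]
\end{conjecture}

The case $k=2$ goes back to \cite{BS1997}, where it is proved for $r=3$. For $r=k=3$, Ma and Yu \cite{MY} obtained $0.65m-o(m)$, and Spink and Tiba \cite{ST} proved the conjecture. For $r=k=4$, Lin and Zeng \cite{LZ1} obtained $37m/64-o(m)$.

Bounds without an error term have been studied mainly for $r=k$, where Bollob\'as and Thomason conjectured $rm/(2r-1)$ (see \cite{BRT,BS2000}). Haslegrave proved this for $r=3$ \cite{H2012} and obtained $rm/(3r-4)$ for $r\ge4$ \cite{H2014}. Lin and Zeng \cite{LZ2} recently obtained $(11-\sqrt{13})m/18$. Their rounding lemma \cite[Lemma 2.1]{LZ2} also gives, for all $r$ and $k$, a partition with $d_H(V_i)\ge(1-\beta)m-\Delta$, where $\Delta$ is the maximum degree.

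Our main result replaces the loss $\Delta$ by the correct second-order term, which can be a gain. For a nonnegatively weighted $r$-uniform hypergraph of total weight $1$, with degrees $d(v)$, put
\[
 D=\frac1r\sum_v d(v)^2,\qquad \gamma=\frac{2k-1-r}{2k-2}.
\]
Thus $D$ is the expected degree of a random vertex of a random edge, and $D\le\Delta$. All hypergraphs are finite.

\begin{theorem}\label{thm:main}
For all $\varepsilon>0$ and $\Lambda\ge1$ there is $\delta>0$ with the following property. Let $r,k\ge2$ and $1/\Lambda\le r/k\le\Lambda$. Then every nonnegatively weighted $r$-uniform hypergraph $H$ with total weight $1$ and $\Delta\le\delta$ has a partition $V(H)=V_1\cup\cdots\cup V_k$ such that, for $1\le i\le k$,
\[
 d_H(V_i)\ge 1-\beta-(\gamma+\varepsilon)\beta D .
\]
\end{theorem}

For $r=k=2$ and $H=K_n$, this recovers the second-order term $\sqrt{2m}/8$ of \cite{BS1999}. The coefficient $\gamma$ is negative exactly when $r\ge2k$. With a separate argument for large $r/k$, this leads to a bound with no error term.

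\begin{theorem}\label{thm:exact}
Let $k\ge2$, and let $H$ be a nonnegatively weighted $r$-uniform hypergraph of total weight $1$. Then $H$ has a $k$-partition with $d_H(V_i)\ge1-\beta$ for all $i$ in each of the following cases:
\begin{enumerate}
\item[(a)] $r\ge(2+\varepsilon)k$ and $\Delta\le\delta$, where $\delta>0$ depends only on $\varepsilon>0$;
\item[(b)] $r\ge2k$ and $\Delta\le\delta_k$, where $\delta_k>0$ depends only on $k$;
\item[(c)] $r\ge C_0k$, where $C_0$ is an absolute constant.
\end{enumerate}
\end{theorem}

\begin{corollary}
For every $\varepsilon>0$ there is $\delta>0$ such that, if $k\ge2$ and $r\ge(2+\varepsilon)k$, then every $r$-uniform hypergraph with $m$ edges and maximum degree at most $\delta m$ has a $k$-partition in which each class meets at least $(1-\beta)m$ edges.
\end{corollary}

The coefficient $\gamma$ and the ranges in (a) and (b) are essentially best possible.

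\begin{proposition}\label{prop:sharp}
\textup{(i)} For no $r,k\ge2$ can $\gamma$ be replaced by a smaller number in Theorem~\ref{thm:main}. If $r\le2k-2$, then there are hypergraphs of total weight $1$ and arbitrarily small $\Delta$ in which every $k$-partition has a class with $d_H(V_i)<1-\beta$.

\textup{(ii)} Let $\varepsilon,\delta>0$. If $k$ is sufficiently large and $k\le r\le(2-\varepsilon)k$, then Conjecture~\ref{conj} fails, even for hypergraphs of maximum degree at most $\delta m$.
\end{proposition}

\begin{remark}
These results fall short of a complete solution. We do not remove the degree condition when $2k\le r<C_0k$, we do not decide the case $r=2k-1$, and we do not improve the known bounds on the Bollob\'as--Thomason conjecture. We expect that, for all $r\ge k$, the best constant for weighted hypergraphs is determined by the complete hypergraphs on $jk-1$ vertices, $j\ge2$.
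\end{remark}

\section{Partitions from random orders}\label{sec:tools}

From now on, $H$ has vertex set $V$ and edge weights $w(e)$ with sum $1$. Let $g(S)=1-d_H(S)$ be the weight of the edges missed by $S$, and let $d(u,v)$ be the weight of the edges containing both $u$ and $v$. Write $S+v=S\cup\{v\}$ and $d(v\mid S)=g(S)-g(S+v)$. Then $d(v\mid S)$ is nonincreasing in $S$, and uniformity gives
\begin{equation}\label{eq:euler}
 \sum_v d(v\mid S)=r\,g(S).
\end{equation}

For a finite set $S$, let $S_t$ contain each element of $S$ independently with probability $t$. For an increasing family $\F\subseteq2^U$, put $\theta(\F)=\int_0^1\Prob(U_t\notin\F)\,dt$. If the elements of $U$ arrive at independent uniform times in $[0,1]$, then $\theta(\F)$ is the expected time at which the arrived set enters $\F$, this time being $1$ if $\F$ is empty.

The next lemma is a reformulation of Frankl's inequality for the binomial norm of cross-dependent families \cite{Frankl}. We include a proof that uses the potential function of Hart and Mas-Colell \cite{HM}.

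\begin{lemma}\label{lem:frankl}
Let $\F_1,\dots,\F_k\subseteq2^U$ be increasing families with $\sum_i\theta(\F_i)<1$. Then $U$ has a partition $U_1\cup\cdots\cup U_k$ with $U_i\in\F_i$ for all $i$.
\end{lemma}
\begin{proof}
For every set function $f$,
\begin{equation}\label{eq:russo}
 (1-t)\frac{d}{dt}\E f(S_t)=\E\sum_{v\in S}\bigl(f(S_t+v)-f(S_t)\bigr).
\end{equation}
Put $h_i(T)=\int_0^1\Prob(T\cup U_t\in\F_i)\,dt$, so that $h_i\le1$ and $h_i(\varnothing)=1-\theta(\F_i)$. Apply \eqref{eq:russo} to the indicator of $T\cup U_t\in\F_i$ and integrate by parts. This gives
\begin{equation}\label{eq:harmonic}
 \sum_{v\in U}\bigl(h_i(T+v)-h_i(T)\bigr)=h_i(T)\qquad\text{for }T\notin\F_i.
\end{equation}
Define $\Phi_i(S)=\int_0^1(\E h_i(S_t)-h_i(\varnothing))\,dt/t$. For $v\notin S$ we have
\[
 \Phi_i(S+v)-\Phi_i(S)=\int_0^1\E\bigl[h_i(S_t+v)-h_i(S_t)\bigr]\,dt.
\]
Fix $S$ and write $\varphi(t)=\E h_i(S_t)$. Then
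\begin{equation}\label{eq:own}
 \sum_{v\in S}\bigl(\Phi_i(S)-\Phi_i(S-v)\bigr)=\int_0^1\varphi'(t)\,dt\le\theta(\F_i).
\end{equation}
If $S\notin\F_i$, then no subset of $S$ lies in $\F_i$. So \eqref{eq:russo} and \eqref{eq:harmonic} give
\begin{equation}\label{eq:other}
 \sum_{v\notin S}\bigl(\Phi_i(S+v)-\Phi_i(S)\bigr)
 =\int_0^1\bigl(\varphi(t)-(1-t)\varphi'(t)\bigr)\,dt=\varphi(0)=1-\theta(\F_i).
\end{equation}
Choose a partition that maximizes $\sum_i\Phi_i(U_i)$, and suppose that $U_i\notin\F_i$. Moving one element into $U_i$ does not increase the sum. Adding these inequalities over all elements outside $U_i$, we obtain $1-\theta(\F_i)\le\sum_{j\ne i}\theta(\F_j)$ from \eqref{eq:own} and \eqref{eq:other}. This is a contradiction.
\end{proof}

As in \cite{BS1997,MY,ST,LZ2}, we sometimes assign part of the vertex set first and use the rest for balancing. Here the first part is random. Fix $0<s<1/k$ and put $s^*=1-(k-1)s$. Independently, place each vertex in $P_i$ with probability $s$ for each $i\in[k]$, and in $U$ with probability $1-ks$. We call $(P_1,\dots,P_k,U)$ the \emph{labelling}.

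Give each $v\in U$ an independent uniform time $t(v)\in[s,s^*]$. For $i\in[k]$, put $t_i(v)=t(v)$ if $v\in U$. Let $t_i(v)$ be uniform in $[0,s]$ if $v\in P_i$, and uniform in $[s^*,1]$ otherwise. For each fixed $i$, the times $t_i(v)$ are independent and uniform in $[0,1]$. Put $I_i(t)=\{v:t_i(v)\le t\}$.

\begin{lemma}\label{lem:pool}
Fix the labelling and increasing families $\F_1,\dots,\F_k\subseteq2^U$. Let $\vartheta_i$ be the first $t\in[s,s^*]$ with $U\cap I_i(t)\in\F_i$, and let $\vartheta_i=s^*$ if there is none. If $\sum_i\E\vartheta_i<1$, then $U$ has a partition with $U_i\in\F_i$ for all $i$.
\end{lemma}
\begin{proof}
We have $\theta(\F_i)=(\E\vartheta_i-s)/(1-ks)$, so Lemma~\ref{lem:frankl} applies.
\end{proof}

It is convenient to change time by $y=-r\log(1-t)$. The vertices then arrive at independent exponential times with mean $r$. Let $W(y)$ be the set that has arrived by time $y$. By \eqref{eq:euler}, for every $T\subseteq V$ the process $X(y)=g(T\cup W(y))$ has drift $-X(y)$. Write $\log_+x=\max\{\log x,0\}$.

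\begin{lemma}\label{lem:decay}
Let $b>0$, $x_0=g(T)/b$ and $q=\sum_vd(v\mid T)^2/(rb^2)$. Let $\tau(x)$ be the first time at which $X\le xb$.
\begin{enumerate}
\item[(i)] If $x_0>1$, then $\E[1-X(\tau(1))/b]\le(4+8x_0)q$.
\item[(ii)] $\E\tau(1/2)\le\log_+x_0+2$.
\item[(iii)] For every random variable $\eta\in[0,1/2]$, which may depend on the process in any way,
\[
 \E\tau(1-\eta)\le\log_+x_0+(12+8x_0)q+4\E\eta.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Rescale the weights so that $b=1$. We may assume $q>0$. Put $a_v=d(v\mid T)$. The jump caused by $v$ is at most $a_v$, and $\sum_va_v=rx_0$.

For $0<x<x_0$, let $f(u)=\log(u/x)$ when $u\ge x$ and $f(u)=u/x-1$ when $u\le x$. Since $f$ is concave, $f(X)$ has drift at most $-1$ before time $\tau(x)$. Hence
\begin{equation}\label{eq:time}
 \E\tau(x)\le\log(x_0/x)+\E[1-X(\tau(x))/x].
\end{equation}
Taking $x=1/2$ proves (ii).

Put $\kappa=1/(2q)$. As $e^{-u}\le1-u+u^2/2$ for $u\ge0$, the relative drift of $\exp(\kappa(X(y)+y/4))$ is at most $\kappa/4-\kappa X+\kappa^2q/2$. This is nonpositive before time $\tau(1/2)$. For a stopping time $\sigma$, let
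\[
 J_\sigma=\sup\bigl\{X(y)-X(\sigma)+(y-\sigma)/4:\ \sigma\le y\le\max\{\sigma,\tau(1/2)\}\bigr\}.
\]
The maximal inequality for nonnegative supermartingales gives $\Prob(J_\sigma\ge u)\le e^{-\kappa u}$, so $\E J_\sigma\le2q$. Moreover, for all $x\ge1/2$ simultaneously,
\begin{equation}\label{eq:J}
 \tau(x)-\sigma\le4\bigl((X(\sigma)-x)_++J_\sigma\bigr).
\end{equation}

By \eqref{eq:J}, the expected time that $X$ spends in $(1,1+a_v]$ is at most $4(a_v+2q)$. So the jump at time $\tau(1)$ is caused by $v$ with probability at most $4(a_v+2q)/r$. Multiplying by $a_v$ and summing proves (i). Finally, \eqref{eq:J} gives $\tau(1-\eta)\le\tau(1)+4\eta+4J_{\tau(1)}$. Together with (i) and \eqref{eq:time}, this proves (iii).
\end{proof}

\section{Hypergraphs with small maximum degree}\label{sec:small}

In this section, we fix $0<\varepsilon<1$ and $\Lambda\ge1$, and we assume that $1/\Lambda\le r/k\le\Lambda$. The positive constants $c,C$ depend only on $\Lambda$ and may change from line to line. All $o(\cdot)$ terms refer to $\Delta\to0$ and are uniform in $r$, $k$ and $H$. Put
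\[
 L=\log\frac1\beta,\qquad b=\beta\bigl(1+(\gamma+\varepsilon)D\bigr),\qquad
 D_2=\frac1{r^2}\sum_{u\ne v}d(u,v)^2,
\]
where the sum is over ordered pairs. Note that $1/\Lambda\le L\le2\Lambda$ and $|\gamma|\le C$. We seek a partition with $g(V_i)\le b$ for all $i$.

Let $X(y)=g(W(y))$, and let $\tau$ be the first time at which $X\le b$. Define
\[
 z=\tau-L,\qquad \omega=\log\frac b{X(\tau)},\qquad q(y)=\frac1r\sum_vd(v\mid W(y))^2\le D.
\]
We have $\E X(y)=e^{-y}$, and the Efron--Stein inequality \cite{BLM} gives $\operatorname{Var}X(y)\le yD$. Put $\eta=\Delta^{1/4}$. By Chebyshev's inequality, for each $y\le L-\eta$,
\begin{equation}\label{eq:conc}
 \Prob\bigl(b+\beta\eta/4<X(y)\le(1+\eta)e^{-y}\bigr)\ge1-CD/\eta^2.
\end{equation}
The event $v\notin W(y)$ has probability $e^{-y/r}$. Given this event, $d(v\mid W(y))$ has mean $d(v)e^{-y+y/r}$ and variance at most $(y/r)\sum_{u\ne v}d(u,v)^2$. Therefore
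\begin{equation}\label{eq:q}
 De^{-2y+y/r}\le\E q(y)\le De^{-2y+y/r}+yD_2.
\end{equation}

\begin{lemma}\label{lem:moments}
We have $\omega\le C\Delta$, $\E\omega+|\E z|+\E z^2\le CD$ and $\E z^4\le C\Delta D$. Moreover,
\[
 \E\bigl[r(1-e^{-z/r})\bigr]\le\log\frac\beta b+\E\omega-\frac{r+1}{2(k-1)}D+o(D).
\]
\end{lemma}
\begin{proof}
Every jump of $X$ is at most $\Delta$, so $\omega\le C\Delta$. Lemma~\ref{lem:decay}(i) gives $\E\omega\le CD$.

For a jump at a time $y_j\le\tau$, let $u_j=1-X(y_j)/X(y_j-)$, so that $u_j\le C\Delta$. By \eqref{eq:euler}, the process $\sum_{y_j\le y}u_j-\min\{y,\tau\}$ is a martingale. Call its final value $M$. Since $\sum_ju_j\le\log(1/X(\tau))\le C$, we have $\E\tau\le C$. Put $Q=\sum_ju_j^2$ and $G=\E Q$. Then $Q\le C\Delta$ and
\begin{equation}\label{eq:G}
 G=\int_0^\infty\E\Bigl[\frac{q(y)}{X(y)^2}\,;\,X(y)>b\Bigr]dy\le CD.
\end{equation}
Also $\E M=0$ and $\E M^2=G$. The Burkholder--Davis--Gundy inequality gives $\E M^4\le C\,\E Q^2\le C\Delta D$.

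Since $\log(1/X(\tau))=-\sum_j\log(1-u_j)$, we have $z=\Xi-M$, where
\[
 \Xi=\log\frac\beta b+\omega-\sum_j\bigl(-\log(1-u_j)-u_j\bigr).
\]
The last sum lies between $Q/2$ and $Q$. Thus $|\Xi|\le C\Delta$ and $\E|\Xi|\le CD$. It follows that $|\E z|\le CD$, $\E z^2=G+o(D)$ and $\E z^4\le C\Delta D$. By the Cauchy--Schwarz inequality, $\E|z|^3=o(D)$. Using $1-e^{-u}\le u-u^2/2+|u|^3/6$, we obtain
\[
 \E\bigl[r(1-e^{-z/r})\bigr]\le\log\frac\beta b+\E\omega-\frac G2-\frac G{2r}+o(D).
\]
Finally, \eqref{eq:conc}, \eqref{eq:q}, \eqref{eq:G} and $q(y)\le D$ give
\[
 G\ge\int_0^{L-\eta}De^{y/r}\,dy-o(D)=\frac{rD}{k-1}-o(D),
\]
because $e^{L/r}=k/(k-1)$. This completes the proof.
\end{proof}

We now distinguish two cases according to the size of $D_2$. If $D_2$ is small, then the process is close to a renewal process, and $\E\omega$ can be bounded sharply. If $D_2$ is large, then the random labelling fluctuates enough that some outcome gains much more than $D$.

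\subsection{Small codegrees}

We use Lorden's inequality \cite{Lorden}. Let $\xi_1,\xi_2,\dots$ be independent copies of a nonnegative random variable $\xi$ with positive mean, and let $h\ge0$. Then the first partial sum that exceeds $h$ does so by at most $\E\xi^2/\E\xi$ in expectation.

\begin{lemma}\label{lem:overshoot}
If $D_2\le\Delta^{1/4}D$, then $\E\omega\le\dfrac k{k-1}D+o(D)$.
\end{lemma}
\begin{proof}
Fix a large constant $K$, and put $y_0=L-\eta$. By \eqref{eq:conc}, the event $X(y_0)\le b+KD$ contributes at most $C\Delta D/\eta^2=o(D)$ to $\E\omega$. So condition on $W(y_0)=T$ with $g(T)>b+KD$, and put $a_v=d(v\mid T)$. We shall show that
\begin{equation}\label{eq:over}
 \E[b-X(\tau)]\le\frac{\sum_va_v^2}{r(b-1/K)}+\frac{CD}K+CK^3D^{3/2}.
\end{equation}
This suffices. Indeed, $\omega\le(1+C\Delta)(b-X(\tau))/b$, and \eqref{eq:q} gives $\E q(y_0)/b^2\le kD/(k-1)+o(D)$. We then let $\Delta\to0$ and afterwards $K\to\infty$.

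By Lemma~\ref{lem:decay}(i), from any state with $X>b$ the expected value of $b-X(\tau)$ is at most $CD$. Before time $\tau$, the drift of $X$ is at most $-b$. By optional stopping,
\begin{equation}\label{eq:occupation}
 \text{the expected time that $X$ spends in $(b,b+x]$ is at most $(x+CD)/b$.}
\end{equation}
Call $v$ \emph{heavy} if $d(v)>KD$, and \emph{light} otherwise. The heavy vertices have total degree at most $r/K$, so there are at most $r/(K^2D)$ of them.

By \eqref{eq:occupation}, the jump at time $\tau$ is caused by $v$ with probability at most $(a_v+CD)/(rb)$. So the event that it is caused by a heavy vertex contributes at most
\begin{equation}\label{eq:heavy}
 \sum_{v\text{ heavy}}\frac{a_v^2}{rb}+\frac{CD}K
\end{equation}
to the left-hand side of \eqref{eq:over}.

If the last jump is caused by a light vertex, then $X$ visits $(b,b+KD]$. Restart the clock at the first such visit. Let $T'$ be the set that has arrived by then, and put $h=g(T')-b\le KD$. By \eqref{eq:occupation}, a further heavy vertex arrives before $\tau$ with probability at most $C/K$. After such an arrival, the expected value of $b-X(\tau)$ is at most $CD$. These outcomes contribute at most $CD/K$. On the remaining outcomes, the process agrees with the one in which heavy vertices are ignored.

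In that process, let $A(y)$ be the decrease of $g$ by time $y$, and let $\tau'$ be the first time at which $A\ge h$. For light $v$, put $c_v=d(v\mid T')\le a_v$. Let $\mu=\sum_{v\text{ light}}c_v/r$, so that $\mu\ge b-1/K$. The quantities $d(v\mid\cdot)$ are nonincreasing, and by \eqref{eq:euler} their sum has decreased by $rA(y)$. Hence the drift of $A$ lies in $[\mu-h,\mu]$ before time $\tau'$. Since $A(\tau')\le2KD$, the expected remaining time to $\tau'$ is at most $CKD$ from every state.

Extend the arrival time of each light vertex $v$ to a Poisson process $N_v$ of rate $1/r$, and put $S(y)=\sum_vc_vN_v(y)$. Then $S-A$ is nondecreasing, and
\[
 \E[S(\tau')-A(\tau')]\le h\,\E\tau'\le CK^2D^2.
\]
Let $\tau''$ be the first time at which $S>h+D^{3/2}$. If $\tau'>\tau''$, then $S(\tau')-A(\tau')>D^{3/2}$. So $\Prob(\tau'>\tau'')\le CK^2\sqrt D$, and $\E\tau'\le\E\tau''+CK^3D^{3/2}$. Lorden's inequality gives
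\[
 \mu\,\E\tau''=\E S(\tau'')\le h+D^{3/2}+\frac{\sum_vc_v^2}{r\mu}.
\]
Consequently,
\[
 \E[A(\tau')-h]\le\mu\,\E\tau'-h\le\sum_{v\text{ light}}\frac{a_v^2}{r(b-1/K)}+CK^3D^{3/2}.
\]
Together with \eqref{eq:heavy}, this proves \eqref{eq:over}.
\end{proof}

\begin{lemma}\label{lem:caseI}
If $D_2\le\Delta^{1/4}D$ and $\Delta$ is sufficiently small, then $H$ has a $k$-partition with $g(V_i)\le b$ for all $i$.
\end{lemma}
\begin{proof}
Let $\F=\{S\subseteq V:g(S)\le b\}$. Then $\theta(\F)=\E[1-e^{-\tau/r}]=1-(1-1/k)\E e^{-z/r}$. By Lemmas~\ref{lem:moments} and~\ref{lem:overshoot},
\[
 \frac{rk}{k-1}\Bigl(\theta(\F)-\frac1k\Bigr)
 \le\Bigl(-\gamma-\varepsilon+\frac k{k-1}-\frac{r+1}{2(k-1)}+o(1)\Bigr)D=(-\varepsilon+o(1))D.
\]
Thus $\theta(\F)<1/k$, and Lemma~\ref{lem:frankl} applies with $\F_1=\cdots=\F_k=\F$.
\end{proof}

\subsection{Large codegrees}

We first approximate $z$ by a quantity that is linear in the edge weights. Put $Z(y)=e^yX(y)$.

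\begin{lemma}\label{lem:linear}
We have $\E\bigl(z-(Z(L)-1)\bigr)^2\le C\sqrt\Delta\,D$.
\end{lemma}
\begin{proof}
The process $Z$ is a martingale, and its predictable quadratic variation grows at rate $e^{2y}q(y)\le e^{2y}D$. With $\hat\tau=\min\{\tau,L+1\}$, Lemma~\ref{lem:moments} gives
\[
 \E\bigl(Z(\hat\tau)-Z(L)\bigr)^2\le CD\,\E|z|\le CD^{3/2}.
\]
If $z\le1$, then $Z(\hat\tau)=e^{z-\omega}b/\beta$. If $z>1$, then $Z(\hat\tau)\le C$. In both cases, $|Z(\hat\tau)-1-z|\le C(z^2+\omega+D)$. By Lemma~\ref{lem:moments}, the square of this bound has expectation at most $C\Delta D$. The result follows since $D\le\Delta$.
\end{proof}

\begin{lemma}\label{lem:caseII}
If $D_2>\Delta^{1/4}D$ and $\Delta$ is sufficiently small, then $H$ has a $k$-partition with $g(V_i)\le b$ for all $i$.
\end{lemma}
\begin{proof}
Take the random labelling with $s=1/(2k)$, and let $\F_i=\{S\subseteq U:g(P_i\cup S)\le b\}$. For each $i$, the times $-r\log(1-t_i(v))$ define copies $z_i$ and $Z_i$ of $z$ and $Z$. Put
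\[
 \phi_i=\frac{rk}{k-1}\Bigl(\vartheta_i-\frac1k\Bigr).
\]
By Lemma~\ref{lem:pool}, it suffices to find a labelling $\mathcal L$ with $\sum_i\E[\phi_i\mid\mathcal L]<0$.

The number $\phi_i$ is the point of the interval $[-r/(2k-2),\,r/2]$ nearest to $r(1-e^{-z_i/r})$. Both endpoints have absolute value at least $1/(2\Lambda)$, and $z_i\ge-L$. Hence $|\phi_i|\le C|z_i|$ and $|\phi_i-z_i|\le Cz_i^2$. Lemmas~\ref{lem:moments} and~\ref{lem:linear} now give
\begin{equation}\label{eq:phi}
 \E\phi_i\le CD,\qquad \E\phi_i^4\le C\Delta D,\qquad
 \E\bigl(\phi_i-(Z_i(L)-1)\bigr)^2\le C\sqrt\Delta\,D.
\end{equation}

Group the classes into the pairs $\{1,2\},\{3,4\},\dots$, leaving one class unpaired if $k$ is odd. Let $\mathcal M$ record $U$, the union $P_{2j-1}\cup P_{2j}$ of each pair, and the unpaired set. Define
\begin{align*}
 Y&=\E[\phi_1+\phi_2\mid\mathcal L]-\E[\phi_1+\phi_2\mid\mathcal M],\\
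 F&=\E[Z_1(L)+Z_2(L)\mid\mathcal L]-\E[Z_1(L)+Z_2(L)\mid\mathcal M].
\end{align*}
By \eqref{eq:phi}, we have $\E Y^4\le C\Delta D$ and $\E(Y-F)^2\le C\sqrt\Delta\,D$.

Let $\sigma_v$ be $1$ on $P_1$, $-1$ on $P_2$, and $0$ elsewhere. For distinct unordered pairs $\{u,v\}$, the products $\sigma_u\sigma_v$ are orthogonal. Each has second moment $1/k^2$ and conditional mean zero given $\mathcal M$. For $i=1,2$ we have $Z_i(L)=g(I_i(1/k))/\beta$ and $\E[\sigma_v\,;\,v\notin I_i(1/k)]=(-1)^is$. Therefore
\[
 \E[F\sigma_u\sigma_v]=\frac{2s^2d(u,v)}{(1-1/k)^2}\ge\frac{d(u,v)}{2k^2}.
\]
Bessel's inequality gives $\E F^2\ge r^2D_2/(8k^2)\ge c\Delta^{1/4}D$. So $\E Y^2\ge c\Delta^{1/4}D$ when $\Delta$ is small. As in the fourth moment method \cite{Berger}, H\"older's inequality yields
\begin{equation}\label{eq:gain}
 \E|Y|\ge\frac{(\E Y^2)^{3/2}}{(\E Y^4)^{1/2}}\ge c\Delta^{-1/8}D.
\end{equation}

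Given $\mathcal M$, the variable $Y$ has mean zero and depends only on how $P_1\cup P_2$ is split. So some split has $Y\le-\frac12\E[\,|Y|\mid\mathcal M]$. The same holds for every pair, and the splits can be chosen separately. By \eqref{eq:phi} and \eqref{eq:gain}, the average over $\mathcal M$ of $\sum_i\E[\phi_i\mid\mathcal L]$ for the resulting labelling is at most
\[
 CkD-c\lfloor k/2\rfloor\Delta^{-1/8}D.
\]
This is negative when $\Delta$ is small, which completes the proof.
\end{proof}

\section{Hypergraphs with large uniformity}\label{sec:large}

The constants of Section~\ref{sec:small} deteriorate as $\rho=r/k$ grows. In this section, we treat large $\rho$ directly, with no assumption on the degrees. The obstacle is that $d(v\mid S)$ may be much larger than its expectation. We let each class claim a few such vertices before the balancing starts.

Let $\lambda\ge1$ and $K\ge1$ be absolute constants to be chosen later, and let $\rho$ be sufficiently large in terms of them. Here $C$ denotes an absolute constant that does not depend on $\lambda$ or $K$. Put $\beta_0=e^2\beta$, and define $s$ by $(1-s)^r=\beta_0$. Then $1-ks=(k-1)(e^{2/r}-1)\le3/\rho$. Hence $1/(2k)\le s<1/k$ and $s^*\le2/3$.

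Take the random labelling with this value of $s$, and put
\[
 A_i=\{v:d(v\mid P_i)>K\beta_0d(v)\}.
\]
Each class \emph{marks} each vertex independently with probability $\lambda/r$. Let $B_i$ be the set of vertices of $A_i$ marked by class $i$, and let $Y_i=\bigcup_{j\ne i}B_j$. If $U_1,\dots,U_k$ partition $U$, then the sets $(P_i\cup B_i\cup U_i)\setminus Y_i$ are pairwise disjoint. We shall therefore apply Lemma~\ref{lem:pool} to
\begin{equation}\label{eq:families}
 \F_i=\bigl\{S\subseteq U:g\bigl((P_i\cup B_i\cup S)\setminus Y_i\bigr)\le\beta\bigr\}.
\end{equation}

By symmetry it is enough to consider class $1$. Put $T=P_1\cup B_1$ and
\[
 Z=\frac{g(P_1)}{\beta_0},\qquad Z'=\frac{g(T)}{\beta_0},\qquad
 \Gamma=2-\E(2+\log Z')_+,
\]
\[
 q=\frac1{r\beta^2}\sum_vd(v\mid T)^2,\qquad
 a=\frac1{r\beta_0}\E\sum_{v\in A_1}d(v\mid P_1).
\]
Note that $\E Z=1$ and $Z'\le Z$. The quantity $\Gamma$ is our gain in expected time. In the next two subsections, we bound every loss by a small multiple of $\Gamma$.

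\subsection{The gain}

\begin{lemma}\label{lem:gain}
We have $\Gamma>0$, $a\le2\Gamma$, $\Prob(Z>20)\le\Gamma/9$ and
\[
 \E[q\,;\,Z\le20]\le C\Bigl(\frac1\lambda+\frac K{\sqrt\rho}\Bigr)\Gamma.
\]
\end{lemma}
\begin{proof}
For $x\ge0$, put $\psi(x)=x+1-(2+\log x)_+$. Then
\begin{equation}\label{eq:psi}
 \psi(x)\ge\frac{(x-1)^2}{2\max\{x,1\}}.
\end{equation}
Since $Z'\le Z$ and $\Gamma=\E(Z-Z')+\E\psi(Z')$, we have
\begin{equation}\label{eq:Gamma}
 \E\psi(Z)\le\Gamma,\qquad \E(Z-Z')\le\Gamma.
\end{equation}
In particular, $\Prob(Z>20)\le\Gamma/9$.

Consider an edge $e$ missed by $P_1$, and let $n_e=|e\cap A_1|\le r$. Given $P_1$, the edge meets $B_1$ with probability $1-(1-\lambda/r)^{n_e}$. This is at least $n_e/(2r)$, and also at least $(\lambda n_e/r)(1-\lambda/r)^{n_e}$. Summing over such edges and using \eqref{eq:Gamma}, we obtain
\begin{equation}\label{eq:amp}
 a\le2\Gamma,\qquad \frac1{r\beta_0}\E\sum_{v\in A_1}d(v\mid T)\le\frac\Gamma\lambda.
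\end{equation}

Next let $\ell=\sum_vd(v)(s-\mathbf 1_{v\in P_1})$. Then $\ell\le\rho$, $\E\ell^2\le s\sum_vd(v)^2$ and $\E[(Z-1)\ell]=s\sum_vd(v)^2$. By \eqref{eq:psi}, we have $(x-1)u\le\psi(x)+u^2$ for $x\ge0$ and $u\le1/4$. Take $x=Z$ and $u=\ell/(4\rho)$, and then take expectations. This gives $s\sum_vd(v)^2/(8\rho)\le\Gamma$, so
\begin{equation}\label{eq:d2}
 \sum_vd(v)^2\le16r\Gamma.
\end{equation}
In particular, $\Gamma>0$.

Put $f(S)=\min\{g(S)/\beta_0,20\}$ and $\pi_v=\E[d(v\mid P_1)/\beta_0\,;\,Z\le20]$. Then $\pi_v\le\E[f(P_1-v)-f(P_1+v)]$. Apply Bessel's inequality to $f(P_1)$ and the orthogonal functions $\mathbf 1_{v\in P_1}-s$. With \eqref{eq:psi}, this gives
\[
 s(1-s)\sum_v\pi_v^2\le\E(f(P_1)-1)^2\le40\,\E\psi(Z).
\]
Thus $\sum_v\pi_v^2\le160k\Gamma$.

Suppose that $Z\le20$. For $v\in A_1$, we use $d(v\mid T)^2\le20\beta_0\,d(v\mid T)$. For $v\notin A_1$, we use $d(v\mid T)^2\le K\beta_0d(v)\,d(v\mid P_1)$. By \eqref{eq:amp}, \eqref{eq:d2} and the Cauchy--Schwarz inequality,
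\[
 \E[q\,;\,Z\le20]\le\frac{20e^4\Gamma}\lambda+\frac{e^4K}r\sum_vd(v)\pi_v
 \le\frac{20e^4\Gamma}\lambda+e^4K\sqrt{\frac{2560}\rho}\,\Gamma.\qedhere
\]
\end{proof}

\subsection{The loss}

We now bound the effect on class $1$ of the vertices claimed by the other classes. For $y\ge0$, put $t(y)=1-(1-s)e^{-y/r}$, so that $t(0)=s$ and $t(2)=1/k$. Write $I(y)=I_1(t(y))$.

\begin{lemma}\label{lem:loss}
There is a random variable $N\ge0$ with $\E N\le Ce^{3\lambda}(\lambda/K+\lambda^2/\rho)\Gamma$ such that, whenever $t(y)\le s^*$,
\[
 g\bigl((I(y)\cup B_1)\setminus Y_1\bigr)\le g(I(y)\cup B_1)+\beta Ne^{-y/4}.
\]
\end{lemma}
\begin{proof}
Fix an integer $n\ge0$ with $t(n)\le s^*$, and put $t'=t(n)$ and $t''=\min\{t(n+1),s^*\}$. Let $N_n$ be the weight of the edges $e$ such that
\[
 \varnothing\ne e\cap(I(y)\cup B_1)\subseteq Y_1
\]
for some $y$ with $t'\le t(y)\le t''$. Let $E_u$ be the event that $u\notin I_1(t')$ or that $u$ is marked by a class other than $1$. An edge $e$ counted by $N_n$ has a vertex $v$ such that $E_u$ holds for all $u\in e-v$, and one of the following holds:
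\begin{enumerate}
\item[(1)] $v\in I_1(t'')\cap B_j$ for some $j\ne1$;
\item[(2)] $v\in B_1$, and $v$ is marked by a class other than $1$.
\end{enumerate}
The events $E_u$ are independent, and each has probability at most $1-t'+\lambda t'/\rho$. Put $p_n=(1-t'+\lambda t'/\rho)^{r-1}$.

For (1), fix $e$, $v$ and $j$. Condition on the events $E_u$ for $u\in e-v$, on $v\in I_1(t'')$, and on $v$ being marked by class $j$. The labels remain independent, and $v\notin P_j$. Since $u\in P_j$ implies $E_u$, every other vertex lies in $P_j$ with probability at least $s$. The event $v\in A_j$ is decreasing in $P_j$. So its conditional probability is at most $\Prob(v\in A_j\mid v\notin P_j)\le2\Prob(v\in A_1)$. By the definition of $A_1$, we have $\sum_vd(v)\Prob(v\in A_1)\le ra/K$. Hence case (1) contributes at most $2kt''p_n\lambda a/K$ to $\E N_n$.

For (2), condition on the events $E_u$ for $u\in e-v$, and on $v$ being marked by class $1$ and by another class. The last two events have joint probability at most $(\lambda/r)(\lambda/\rho)$. The event $v\in A_1$ is decreasing in $P_1$, and the conditioning involves only vertices of $e$. So its conditional probability is at most
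\[
 \Prob(v\in A_1\mid e\cap P_1=\varnothing)=\Prob(v\in A_1,\ e\cap P_1=\varnothing)/\beta_0.
\]
The sum of these bounds over $v\in e$ and over $e$, with weights $w(e)$, is $ra$. Hence case (2) contributes at most $p_n\lambda^2a/\rho$.

We have $t'\le2/3$ and $kt'\le1+n/\rho$. So, for $\rho\ge12\lambda$,
\[
 p_n\le3(1-t')^re^{3\lambda kt'}\le3e^{3\lambda}\beta_0e^{-3n/4},\qquad kt''\le2e^{n/4}.
\]
Since $a\le2\Gamma$, it follows that $\E N_n\le Ce^{3\lambda}\beta e^{-n/2}(\lambda/K+\lambda^2/\rho)\Gamma$. Now $N=\beta^{-1}\sum_ne^{(n+1)/4}N_n$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:large}
There is an absolute constant $C_0$ such that, if $r\ge C_0k$, then $H$ has a $k$-partition with $g(V_i)\le\beta$ for all $i$.
\end{lemma}
\begin{proof}
Condition on $P_1$ and the marks of class $1$. On the time scale $y$, the vertices outside $P_1$ enter $I(y)$ at independent exponential times with mean $r$. So Lemma~\ref{lem:decay} applies to $T$, with $b=\beta$ and $x_0=e^2Z'$.

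Define $\vartheta_1$ from \eqref{eq:families}, and write $\vartheta_1=t(y_1)$. Put $\eta=\min\{N,1/2\}$. If $y\ge\tau(1-\eta)$, $y\ge4\log_+(2N)$ and $t(y)\le s^*$, then Lemma~\ref{lem:loss} gives $U\cap I(y)\in\F_1$. Therefore $y_1\le\tau(1-\eta)+8N$.

Use Lemma~\ref{lem:decay}(ii) when $Z>20$, and Lemma~\ref{lem:decay}(iii) when $Z\le20$. By Lemmas~\ref{lem:gain} and~\ref{lem:loss},
\begin{align*}
 \E y_1&\le\E(2+\log Z')_++2\Prob(Z>20)+C\,\E[q\,;\,Z\le20]+12\E N\\
 &\le2-\Gamma+\Bigl(\frac29+\frac C\lambda+\frac{CK}{\sqrt\rho}
 +Ce^{3\lambda}\Bigl(\frac\lambda K+\frac{\lambda^2}\rho\Bigr)\Bigr)\Gamma.
\end{align*}
Choose $\lambda$, then $K$, and then $C_0$ so large that the last bracket is less than $1$ for all $\rho\ge C_0$. Then $\E y_1<2$. Since $t(y)$ is increasing and concave, $\E\vartheta_1<t(2)=1/k$.

By symmetry, $\sum_i\E\vartheta_i<1$. So the same inequality holds conditionally on some labelling and some choice of marks. Lemma~\ref{lem:pool} now gives $k$ disjoint sets, each of which misses weight at most $\beta$. Assign the remaining vertices arbitrarily.
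\end{proof}

\section{Proof of the partition theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\varepsilon<1$. Choose $\delta$ so small that Lemmas~\ref{lem:caseI} and~\ref{lem:caseII} both hold for $\Delta\le\delta$. One of them applies to $H$, and it gives $d_H(V_i)\ge1-b=1-\beta-(\gamma+\varepsilon)\beta D$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Part (c) is Lemma~\ref{lem:large}. For (a) and (b), we may therefore assume $r<C_0k$. If $r\ge(2+\varepsilon)k$, then $\gamma\le-\varepsilon/2$. If $r\ge2k$, then $\gamma\le-1/(2k-2)$. Apply Theorem~\ref{thm:main} with $\Lambda=C_0$, and with $\varepsilon/2$ or $1/(2k-2)$, respectively, in place of $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(i) Take the complete $r$-uniform hypergraph on $jk-1$ vertices, with equal weights. Then $D=\Delta=r/(jk-1)$. Every $k$-partition has a class with at most $j-1$ vertices. As $j\to\infty$, this class misses weight at least
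\[
 \prod_{i=0}^{r-1}\frac{j(k-1)-i}{jk-1-i}=\beta\bigl(1+\gamma D+O(j^{-2})\bigr).
\]
Both assertions follow, since $\gamma>0$ for $r\le2k-2$.

(ii) Write $\rho=r/k\in[1,2-\varepsilon]$. Uniformly in this range,
\[
 (j-1)\log\Bigl(1-\frac\rho j\Bigr)=-\rho+\frac{\rho(2-\rho)}{2j}+O(j^{-2}).
\]
So we can fix $j>4/\delta$ and $c>0$ such that $(1-\rho/j)^{j-1}\ge e^{-\rho}+2c$ throughout the range. Put $t=\lfloor\sqrt k\rfloor$, and take disjoint sets $A$ and $B$ with $|A|=n=j(k-t)$ and $|B|\ge1/\delta$. The edges of $H$ are all sets consisting of $r-1$ vertices of $A$ and one vertex of $B$. For large $k$, this simple hypergraph has maximum degree at most $\delta m$.

In any $k$-partition, at least $t$ classes contain at most $j-1$ vertices of $A$. One of these classes contains at most $|B|/t$ vertices of $B$. The proportion of edges that it misses is at least
\[
 \Bigl(1-\frac1t\Bigr)\binom{n-j+1}{r-1}\Big/\binom n{r-1}.
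\]
As $k\to\infty$, this equals $(1-\rho/j)^{j-1}+o(1)$, uniformly in $\rho$. For large $k$, it is therefore at least $e^{-\rho}+c\ge\beta+c$. Letting $|B|\to\infty$ with $r$ and $k$ fixed completes the proof.
\end{proof}

\end{document}
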